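\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence of the Null-Field Method on Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Waterman's null-field ($T$-matrix) method for Maxwell's equations converges on every homogeneous ellipsoid, whatever its aspect ratio, its size relative to the wavelength, and the position of the origin inside it. The errors in the $T$-matrix and in the internal field decay faster than every geometric sequence. The result covers dielectric, absorbing, and magnetic materials, and also perfect conductors away from cavity resonances. We first show that the equations, like those of the polynomial Dirichlet problem on a quadratic surface, have a triangular structure with respect to degree. We then deduce that a diagonal rescaling turns Waterman's matrix into a constant diagonal operator plus a compact operator. The same proof gives convergence for an explicit class of other star-shaped particles.
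\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that the null-field method for Maxwell's equations converges on every ellipsoid. The method, also called the $T$-matrix or extended boundary condition method, was introduced by Waterman \cite{W65,W71}. It is a standard tool for computing the scattering of light by nonspherical particles, above all by spheroids \cite{MTL}.

To describe the method, let $\bS$ be the unit sphere in $\R^3$ and let $r$ be a smooth positive function on $\bS$. Our particle is
\[
\Omega=\{t\theta:\theta\in\bS,\ 0\le t<r(\theta)\},
\]
and we put $a=\max r$. Fix $k>0$ and numbers $\eps,\mu\in\mathbf{C}\setminus\{0,-1\}$ with nonnegative imaginary parts. Let $\kappa^2=k^2\eps\mu$. A pair $U=(E,H)$ is an \textit{internal field} if
\begin{equation}\label{maxwell}
\curl E=ik\mu H,\qquad \curl H=-ik\eps E.
\end{equation}
It is a \textit{free field} if it satisfies these equations with $\eps=\mu=1$. An \textit{incident field} $U^i$ is a free field on $\R^3$. The scattering problem asks for an internal field $U$ in $\Omega$ and a radiating free field $U^s$ outside $\Omega$, both smooth up to the boundary, such that $U$ and $U^i+U^s$ have the same tangential components on $\partial\Omega$.

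For a function $\psi$, write $\bM\psi=\curl(x\psi)$ and $\bN\psi=\curl\bM\psi$. If $\Delta\psi+\kappa^2\psi=0$, then
\begin{equation}\label{debye}
(\bN\psi,\,-ik\eps\,\bM\psi)\qquad\text{and}\qquad(ik\mu\,\bM\psi,\,\bN\psi)
\end{equation}
are internal fields, called the \textit{electric} and \textit{magnetic} fields of $\psi$. Take $\psi=j_\ell(\kappa|x|)Y(x/|x|)/\sqrt{\ell(\ell+1)}$, where $Y$ runs through real orthonormal bases of the spherical harmonics of degrees $\ell\ge1$. This gives the internal multipoles $U_\alpha$; we write $|\alpha|=\ell$. With $\eps=\mu=1$ and $\kappa=k$ we get the regular free multipoles $V_\alpha$. Replacing $j_\ell$ in these by $h^{(1)}_\ell$ gives the outgoing multipoles $W_\alpha$. The \textit{$T$-matrix} is defined by writing the field scattered from $V_\beta$ as $\sum_\alpha T_{\alpha\beta}W_\alpha$ for $|x|>a$.

Let $\Phi(F)=\int_{\partial\Omega}F\cdot\nu\,dS$ be the outward flux of a vector field $F$, and let
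\[
[U,U']=\Phi(E\times H'-E'\times H).
\]
Then $[V_\beta,W_\alpha]=0$ for $\alpha\ne\beta$, and $\delta_\alpha=[V_\alpha,W_\alpha]$ equals $\pm1$. The true internal field satisfies $[U,W_\alpha]=[U^i,W_\alpha]$ for all $\alpha$. Waterman's method fixes $L$ and seeks a linear combination $U_L$ of the $U_\beta$ with $|\beta|\le L$ such that
\begin{equation}\label{waterman}
[U_L,W_\alpha]=[U^i,W_\alpha]\qquad\text{for }|\alpha|\le L.
\end{equation}
Taking $U^i=V_\beta$, one sets $T^L_{\alpha\beta}=-\delta_\alpha[U_L,V_\alpha]$ for $|\alpha|,|\beta|\le L$, and $T^L_{\alpha\beta}=0$ otherwise. This is the familiar formula $T^L=-(\operatorname{Rg}Q)\,Q^{-1}$. The question is whether (\ref{waterman}) is solvable for all large $L$ and whether $T^L\to T$.

If $\Omega$ is a ball centered at the origin, then the system is diagonal and reproduces Mie's solution. For other shapes the usual theory of projection methods does not apply directly. The multipoles vary exponentially in size over $\partial\Omega$, and so the integrands in (\ref{waterman}) are exponentially large compared with what a stability proof can tolerate.

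Several earlier works bear on the question; see also \cite[Chapter~7]{Martin}. Kristensson, Ramm, and Str\"om \cite{KRS} proved convergence for scalar problems under basis hypotheses on the expansion functions. Dallas \cite{Dallas} proved convergence of the far field for acoustic scattering by a hard ellipsoid, which is the closest earlier theorem known to us. For axisymmetric particles, Farafonov and Il'in \cite{FI}, following ideas of Kyurkchan, rescaled the unknowns by powers of a radius and studied the asymptotics of the matrix entries. They arrived at a criterion, stated in terms of singularities of the continued fields, that predicts convergence for all spheroids. Somerville, Augui\'e, and Le~Ru \cite{SAL} showed that for centered spheroids the largest terms in the integrands have integral zero. In the electromagnetic survey \cite{DM}, stability is related to a Riesz basis property that is found numerically to fail for spheroids, and convergence is left undecided. We know of no complete proof for Maxwell's equations even on spheroids.

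We will answer the question for all ellipsoids, with the origin anywhere inside. The system (\ref{waterman}) is uniquely solvable for large $L$, and
\[
\sum_{\alpha,\beta}|T^L_{\alpha\beta}-T_{\alpha\beta}|=O(t^L)\qquad\text{for every }t>0.
\]
The internal fields converge at the same rate. Nothing is assumed about the convergence of the outgoing series near $\partial\Omega$ (the Rayleigh hypothesis).

Our approach shares the idea of degree preservation with the treatment of the Dirichlet problem by Axler, Gorkin, and Voss \cite{AGV}, which rests on Fischer's lemma. Suppose $q=q_2+q_1+q_0$ defines an ellipsoid, where $q_j$ is homogeneous of degree $j$. Then $f\mapsto\Delta(qf)$ does not raise degrees. Comparing homogeneous parts therefore gives a triangular system, injectivity gives solvability, and parity splits the system into smaller ones. We will find all of these features in (\ref{waterman}). The triangular structure is now exact only in the limit $k\to0$, but what is left over is small enough for Fredholm theory to replace the dimension count.

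For other particles we obtain a sufficient condition for convergence. It is more restrictive than the criterion predicted in \cite{FI}, and we do not claim that it is necessary. The question for arbitrary shapes is not settled here.

Section~\ref{S:degree} contains the degree lemma and the solution of the infinite null-field system. Section~\ref{S:algorithm} proves that the truncated systems converge and discusses how to solve them. Section~\ref{S:examples} gives two examples. An expansion of the multipoles that we need is proved in the Appendix.

\section{The Degree Lemma and the Null-Field Equations}\label{S:degree}

We begin with the polynomial structure of an ellipsoid. We use it to estimate the entries of Waterman's matrix, and then we show that the infinite system is invertible.

Write $\|f\|$ and $\|f\|_1$ for the norms in $L^2(\bS)$ and $L^1(\bS)$, and let $\langle f,g\rangle=\int_\bS fg$. The letter $C$ denotes constants that may depend on $\Omega,k,\eps,\mu$ and on radii that have been fixed, but never on degrees, on $L$, or on the incident field.

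Let $\cH_\ell$ be the space of complex harmonic polynomials that are homogeneous of degree $\ell$. For $Z\in\cH_\ell$, put $Z^*=|x|^{-2\ell-1}Z$. For an integer $d$, let $\cG_d$ be the span of the functions
\[
|x|^{2m}Z^*,\qquad m,\ell\ge0,\quad Z\in\cH_\ell,\quad 2m-\ell-1=d.
\]
Fischer's decomposition for $|x|^2$ gives $x_jZ=Z_++|x|^2Z_-$ with $Z_\pm\in\cH_{\ell\pm1}$. Hence $x_j\cG_d\subset\cG_{d+1}$. Also $D_jZ^*$ is harmonic and homogeneous of degree $-\ell-2$, and thus $D_j\cG_d\subset\cG_{d-1}$. Each $w\in\cG_d$ is homogeneous of degree $d$ and satisfies
\begin{equation}\label{G}
w(-x)=(-1)^{d+1}w(x),\qquad \langle w,f\rangle=0\ \text{ for polynomials $f$ with }\deg f<-d-1.
\end{equation}

The shape of the particle will enter through the following quantities.

\begin{definition}
For $n\ge0$, let $\sigma_n(\theta)=r(\theta)^{-n}+(-1)^nr(-\theta)^{-n}$. Let $e_n$ be the infimum of
\[
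\max_\bS\bigl(|g|+|\nabla_\bS g|+|\Delta_\bS g|\bigr)
\]
over all $g=\sigma_n-f$, where $f$ is a homogeneous polynomial of degree $n$. Define $\rho\in(0,\infty]$ by $1/\rho=\limsup e_n^{1/n}$.
\end{definition}

The next lemma uses the two endpoints of a chord, as in the classical proofs that polynomial densities on an ellipsoid have polynomial interior potentials, a fact that goes back to Ferrers \cite{Ferrers}.

\begin{lemma}\label{L:ellipsoid}
If $\Omega$ is an ellipsoid, then $e_n=0$ for all $n$, and so $\rho=\infty$. Conversely, if $e_1=e_2=0$, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{proof}
Put $u_+=1/r(\theta)$ and $u_-=-1/r(-\theta)$, so that $\sigma_n=u_+^n+u_-^n$. Suppose $\Omega=\{q_2+q_1+q_0<0\}$, with $q_2$ positive definite. Then $q_0<0$, and $u_\pm$ are the roots of $q_0u^2+q_1(\theta)u+q_2(\theta)$. Thus
\[
\sigma_0=2,\qquad q_0\sigma_1=-q_1,\qquad q_0\sigma_n=-q_1\sigma_{n-1}-q_2\sigma_{n-2}.
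\]
By induction, $\sigma_n$ agrees on $\bS$ with a homogeneous polynomial of degree $n$.

Conversely, suppose that $\sigma_1$ and $\sigma_2$ are such polynomials. Then $u_+u_-=(\sigma_1^2-\sigma_2)/2$ is a negative definite quadratic form, and $\partial\Omega$ is the zero set of $1-\sigma_1+(\sigma_1^2-\sigma_2)/2$.
\end{proof}Define
\[
\Lambda_p=(1+p)\,a^p\quad\text{for }p\ge0,\qquad \Lambda_{-n}=(1+n)\,e_n\quad\text{for }n\ge1.
\]
The definition of $\rho$ shows that
\begin{equation}\label{sum}
\sum_{p\in\mathbf{Z}}(1+|p|)^2\Lambda_pR^{-p}<\infty\qquad\text{whenever }a<R<\rho.
\end{equation}
On an ellipsoid, the following lemma says that every term of degree less than $-2$ has flux zero. For centered spheroids, this is the cancellation found in \cite{SAL}.

\begin{lemma}[Degree Lemma]\label{L:degree}
Suppose $p$ is an integer, $F$ is a vector field with components in $\cG_{p-2}$, and $w\in\cG_{p-1}$. Then
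\[
|\Phi(F)|\le C\Lambda_p\|F\|_1\qquad\text{and}\qquad|\Phi(\nabla w)|\le C\Lambda_p\|w\|_1.
\]
\end{lemma}

\begin{proof}
In polar coordinates, $\nu\,dS=(r^2\theta-r\nabla_\bS r)\,d\theta$. By homogeneity,
\begin{equation}\label{flux}
\Phi(F)=\int_\bS F\cdot(r^p\theta-r^{p-1}\nabla_\bS r).
\end{equation}
Taking $F=\nabla w$ and integrating by parts gives
\[
\Phi(\nabla w)=\int_\bS w\,\bigl((p-1)r^p+r^{p-1}\Delta_\bS r+(p-1)r^{p-2}|\nabla_\bS r|^2\bigr).
\]
These formulas prove the lemma for $p\ge0$.

Now suppose $p=-n<0$. Then (\ref{flux}) says that $\Phi(F)=J(r^{-n})$, where
\[
J(g)=\int_\bS F\cdot\Bigl(g\theta+\frac1n\nabla_\bS g\Bigr).
\]
By (\ref{G}), $F(-\theta)=(-1)^{n+1}F(\theta)$. Replacing $g(\theta)$ by $g(-\theta)$ therefore multiplies $J(g)$ by $(-1)^n$, and so $\Phi(F)=J(\sigma_n)/2$. If $f$ is a homogeneous polynomial of degree $n$, then $f\theta+\nabla_\bS f/n=\nabla f/n$ on $\bS$. This has degree $n-1$, so $J(f)=0$ by (\ref{G}). Hence
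\[
\Phi(F)=\tfrac12J(\sigma_n-f),
\]
which gives the first inequality. If $F=\nabla w$, then
\[
J(g)=-\int_\bS w\,\Bigl((n+1)g+\frac1n\Delta_\bS g\Bigr),
\]
which gives the second.
\end{proof}

We now normalize the multipoles by their lowest homogeneous parts. Suppose $u$ is harmonic on $\R^3\setminus\{0\}$ and homogeneous of integer degree $d\notin\{0,-1\}$. Define
\begin{equation}\label{Psi}
\Psi_\lambda u=\frac{u}{d+1}\sum_{m=0}^\infty\frac{(-\lambda|x|^2/4)^m}{m!\,(d+\frac32)_m},
\end{equation}
where $(z)_m=z(z+1)\cdots(z+m-1)$. This function is annihilated by $\Delta+\lambda$. For $Y,Z\in\cH_\ell$, put
\[
\psi_Y=\Psi_{\kappa^2}Y,\qquad \phi_Z=\Psi_{k^2}Z^*+\gamma_\ell\Psi_{k^2}Z,\qquad
\gamma_\ell=\frac{-i(\ell+1)k^{2\ell+1}}{\ell\,(2\ell-1)!!\,(2\ell+1)!!}.
\]
The power series for the spherical Bessel functions give
\begin{equation}\label{bessel}
j_\ell(\kappa|x|)\,Y\Bigl(\frac{x}{|x|}\Bigr)=\frac{(\ell+1)\kappa^\ell}{(2\ell+1)!!}\,\psi_Y,\qquad
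h^{(1)}_\ell(k|x|)\,Z\Bigl(\frac{x}{|x|}\Bigr)=\frac{i\ell\,(2\ell-1)!!}{k^{\ell+1}}\,\phi_Z.
\end{equation}
Thus using $\psi_Y$ and $\phi_Z$ in (\ref{waterman}) only rescales the unknowns and the equations.

\begin{proposition}\label{P:entries}
Suppose $a<R<\rho$. There are numbers $\eta_{\ell n}\ge0$, for $\ell,n\ge1$, with
\begin{equation}\label{column}
\sum_{\ell=1}^\infty R^{\ell-n}\eta_{\ell n}\le\frac Cn
\end{equation}
and with the following property. If $Y\in\cH_n$ and $Z\in\cH_\ell$ have norm $1$, then each of
\begin{gather*}
\Phi(\bN\psi_Y\times\bM\phi_Z)-(\ell+\tfrac12)\langle Y,Z\rangle,\qquad
\Phi(\bN\phi_Z\times\bM\psi_Y)+(\ell+\tfrac12)\langle Y,Z\rangle,\\
\Phi(\bN\psi_Y\times\bN\phi_Z),\qquad \Phi(\bM\psi_Y\times\bM\phi_Z)
\end{gather*}
has absolute value at most $\ell\,\eta_{\ell n}$.
\end{proposition}

\begin{proof}
By (\ref{regular}) in the Appendix, the part $\gamma_\ell\Psi_{k^2}Z$ of $\phi_Z$ contributes at most $C|\gamma_\ell|\,\ell n\,a^{\ell+n}$ to each flux.

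For the part $\Psi_{k^2}Z^*$, expand both factors using Lemma~\ref{L:expansion}. Let $\nabla u_m,X_m,M_m$ be the terms that come from $Y$, and let $\nabla u'_{m'},X'_{m'},M'_{m'}$ be those that come from $Z^*$. The former are homogeneous polynomials. Hence each cross product of an unprimed and a primed term has its components in a space $\cG_{p-2}$. Write
\[
p=n-\ell+s.
\]
The products $\nabla u_m\times\nabla u'_{m'}$ are curls, so they have flux zero and can be discarded. For all other products, $s-2m-2m'\in\{0,1,2,3\}$.

Two products need separate attention. Because $\curl M_0=\nabla Y$ and $\curl M_0'=\nabla Z^*$, we have
\begin{equation}\label{BB}
B:=\Phi(\nabla Y\times M_0')=-\Phi(Y\nabla Z^*),\qquad
B':=\Phi(\nabla Z^*\times M_0)=-\Phi(Z^*\nabla Y).
\end{equation}
Green's identity lets us compute $B-B'$ on $\bS$, and we obtain
\[
B-B'=(2\ell+1)\langle Y,Z\rangle,\qquad B+B'=-\Phi\bigl(\nabla(YZ^*)\bigr).
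\]
The second inequality of the Degree Lemma gives $|B+B'|\le C\Lambda_{n-\ell}$. Thus $B$ and $-B'$ both differ from $(\ell+\frac12)\langle Y,Z\rangle$ by at most $C\Lambda_{n-\ell}$.

Now consider the remaining products and the bounds in Lemma~\ref{L:expansion}. The term $\nabla Y$, whose bound contains the factor $n$, occurs only with terms whose bounds contain the factor $1/\ell$. Likewise, $\nabla Z^*$ occurs only with terms whose bounds contain the factor $1/n$. So each remaining product has $L^1(\bS)$ norm at most
\[
\max(n/\ell,\,\ell/n)\,\omega_m\omega_{m'}\le(1+|n-\ell|)\,\omega_m\omega_{m'}.
\]
Apply the first inequality of the Degree Lemma and collect the terms with the same $s$. We find that we can take
\[
\eta_{\ell n}=\frac{1+|n-\ell|}{\ell}\sum_{s=0}^\infty\beta_s\Lambda_{n-\ell+s}+C|\gamma_\ell|\,n\,a^{\ell+n},
\]
where the numbers $\beta_s\ge0$ do not depend on $\ell$ or $n$, and $\sum\beta_st^s<\infty$ for every $t>0$.

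Finally, $1/\ell\le(1+|n-\ell|)/n$ and $\ell-n=s-p$. Hence the left side of (\ref{column}) is at most
\[
\frac1n\sum_{s\ge0}\sum_{p\in\mathbf{Z}}(1+s+|p|)^2\beta_sR^s\Lambda_pR^{-p}
+Cn\Bigl(\frac aR\Bigr)^n\sum_{\ell\ge1}|\gamma_\ell|(aR)^\ell.
\]
By (\ref{sum}), this is at most $C/n$.
\end{proof}

For $R>a$, let $\cX_R$ be the Banach space of sequences $c=(Y_n,Y_n')_{n\ge1}$, with $Y_n,Y_n'\in\cH_n$, such that
\[
\|c\|_R=\sum_{n=1}^\infty R^n(\|Y_n\|+\|Y_n'\|)<\infty.
\]
Let $P_L$ be the projection that keeps the terms with $n\le L$. Let $U(c)$ be the sum over $n$ of the electric fields of $\psi_{Y_n}$ and the magnetic fields of $\psi_{Y_n'}$. By (\ref{regular}), this series converges in $L^2$ on each ball $|x|<b$ with $b<R$. Its components satisfy the Helmholtz equation. Hence $U(c)$ is an internal field on $|x|<R$, and
\begin{equation}\label{Uc}
\sup_{|x|\le b}|U(c)|\le C\|c\|_R\qquad\text{for each fixed }b<R.
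\end{equation}
Because $x\cdot\bM\psi_Y=0$ and $x\cdot\bN\psi_Y=n(n+1)\psi_Y$ for $Y\in\cH_n$, the radial components of $U(c)$ on a small sphere determine $c$. To see this for a given $n$, choose a sphere on which the series in (\ref{Psi}) is nonzero.

Let $W_Z$ and $W_Z'$ be the free electric and magnetic fields of $\phi_Z$. For a pair $U$ of smooth vector fields on $\partial\Omega$, define a sequence $\cB U=(A_\ell,A_\ell')_{\ell\ge1}$, with $A_\ell,A'_\ell\in\cH_\ell$, by
\[
[U,W_Z]=-ik(2\ell+1)\langle A_\ell,Z\rangle,\qquad [U,W_Z']=ik(2\ell+1)\langle A_\ell',Z\rangle\qquad(Z\in\cH_\ell).
\]
Put $Qc=\cB U(c)$. The infinite null-field system is $Qc=\cB U^i$.

We will use the following classical facts; see \cite[Chapter~6]{CK} and \cite[Chapters~2 and~3]{KH}.
\begin{enumerate}
\item[(a)] For each pair $U$ of smooth vector fields on $\partial\Omega$, the Stratton--Chu integrals give a free field $V_-$ in $\Omega$ and a radiating free field $V_+$ outside $\Omega$, smooth up to the boundary, such that $V_+-V_-$ and $U$ have the same tangential components. An internal field in $\Omega$ whose tangential components vanish on $\partial\Omega$ is zero.
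\item[(b)] The bracket of two free fields does not change when the surface of integration is deformed within their common domain. It is zero if both are regular in $\Omega$ or if both are radiating.
\item[(c)] Near the origin, a free field is the sum of a series in the $V_\alpha$. Thus a free field $V$ in $\Omega$ with $\cB V=0$ is zero.
\item[(d)] (Rellich's lemma.) A radiating free field outside $\Omega$ with $\operatorname{Re}\Phi(E\times\overline H)\le0$ is zero.
\end{enumerate}
By (b), we may compute $\cB U^i$ on a sphere $|x|=b$. If $b>R$, then (\ref{regular}) and (\ref{singular}) give
\begin{equation}\label{rhs}
\|\cB U^i\|_R\le C\|U^i\|_{L^2(|x|=b)}.
\end{equation}

The next theorem plays the role of Fischer's lemma for our problem.

\begin{theorem}\label{T:bijection}
Suppose $a<R<\rho$, and let $D(Y_n,Y_n')=\bigl(\frac{1+\eps}2Y_n,\frac{1+\mu}2Y_n'\bigr)$. Then $K=Q-D$ is compact on $\cX_R$, and $Q$ is a bijection of $\cX_R$ onto itself. For each incident field $U^i$, the scattering problem has a unique solution, and its internal field is $U(Q^{-1}\cB U^i)$.
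\end{theorem}

\begin{proof}
Write $\psi=\psi_Y$ and $\phi=\phi_Z$. By (\ref{debye}), the electric field of $\psi$ has brackets
\begin{align*}
-ik\,\Phi(\bN\psi\times\bM\phi)+ik\eps\,\Phi(\bN\phi\times\bM\psi)&\quad\text{with }W_Z,\\
\Phi(\bN\psi\times\bN\phi)+k^2\eps\,\Phi(\bM\psi\times\bM\phi)&\quad\text{with }W_Z'.
\end{align*}
The magnetic field of $\psi$ has brackets
\begin{align*}
\Phi(\bN\psi\times\bN\phi)+k^2\mu\,\Phi(\bM\psi\times\bM\phi)&\quad\text{with }W_Z,\\
ik\,\Phi(\bN\psi\times\bM\phi)-ik\mu\,\Phi(\bN\phi\times\bM\psi)&\quad\text{with }W_Z'.
\end{align*}
Proposition~\ref{P:entries} now shows that the block of $K$ from degree $n$ to degree $\ell$ has norm at most $C\eta_{\ell n}$. By (\ref{column}), $K$ is bounded on $\cX_R$ and $K(I-P_L)$ has norm at most $C/L$. Thus $K$ is compact. Because $D$ is invertible, $Q$ will be bijective as soon as it is injective.

Suppose $c\in\cX_R$ and $Qc=\cB U^i$. Apply (a) to $U(c)$. By (b), $\cB V_+=0$, and hence
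\[
\cB(U^i+V_-)=\cB U^i-\cB U(c)=0.
\]
So $V_-=-U^i$ by (c). Therefore $U(c)$ and $U^s=V_+$ solve the scattering problem.

It remains to show that the scattering problem with $U^i=0$ has only the zero solution, since $U(c)=0$ implies $c=0$. For such a solution, (\ref{maxwell}) gives
\[
\operatorname{Re}\Phi(E\times\overline H)=-k\int_\Omega\bigl(\operatorname{Im}\eps\,|E|^2+\operatorname{Im}\mu\,|H|^2\bigr)\le0.
\]
The left side is the same for $U$ and for $U^s$. Thus $U^s=0$ by (d), and then $U=0$ by (a).
\end{proof}

In particular, the internal field of an ellipsoid extends to all of $\R^3$. This is an analogue of the theorem of Khavinson and Shapiro \cite{KS} that on an ellipsoid the Dirichlet problem with entire data has an entire solution.

\section{Algorithm}\label{S:algorithm}

We now return to the finite systems. In the notation of the previous section, (\ref{waterman}) asks for $U_L=U(c_L)$, where
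\begin{equation}\label{finite}
c_L\in P_L\cX_R,\qquad P_LQc_L=P_L\cB U^i.
\end{equation}
Once Theorem~\ref{T:bijection} is known, stability follows from the standard argument for projection methods.

\begin{theorem}\label{T:convergence}
Suppose $a<R<R'<\rho$ and $b>R'$. For all large $L$, the operator $P_LQ$ is invertible on $P_L\cX_R$, and its norm and the norm of its inverse are at most $C$. For such $L$ and every incident field, the solutions of (\ref{finite}) and of $Qc=\cB U^i$ satisfy
\begin{equation}\label{error}
\|c_L-c\|_R\le C(R/R')^L\,\|U^i\|_{L^2(|x|=b)}.
\end{equation}
Furthermore,
\[
\sum_{\alpha,\beta}|T^L_{\alpha\beta}-T_{\alpha\beta}|\le C(R/R')^L.
\]
\end{theorem}

\begin{proof}
Because $K$ is compact and $P_L\to I$ strongly, $D+P_LK\to Q$ in operator norm on $\cX_R$. Hence $D+P_LK$ has a uniformly bounded inverse for large $L$. This operator maps the finite-dimensional space $P_L\cX_R$ into itself and agrees there with $P_LQ$. This proves the first assertion.

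Theorem~\ref{T:bijection} applies with both $R$ and $R'$, and $\cX_{R'}\subset\cX_R$. Thus $c\in\cX_{R'}$ and $\|c\|_{R'}\le C\|U^i\|_{L^2(|x|=b)}$, by (\ref{rhs}). Also
\[
(D+P_LK)(c-c_L)=Dc+P_LKc-P_LQc=(I-P_L)Dc.
\]
Since $\|(I-P_L)c\|_R\le(R/R')^L\|c\|_{R'}$, we obtain (\ref{error}).

Put $\tau_\ell=\ell(kb)^\ell/(2\ell+1)!!$. By (\ref{bessel}) and (\ref{regular}), the $L^2$ norms of $V_\alpha$ on $\partial\Omega$ and on $|x|=b$ are at most $C\tau_{|\alpha|}$. Take $U^i=V_\beta$. By (b),
\[
[U(c),V_\alpha]=[U^s,V_\alpha]=-\delta_\alpha T_{\alpha\beta}.
\]
Thus (\ref{Uc}) and (\ref{error}) give $|T_{\alpha\beta}|\le C\tau_{|\alpha|}\tau_{|\beta|}$ for all $\alpha,\beta$, and
\[
|T^L_{\alpha\beta}-T_{\alpha\beta}|\le C(R/R')^L\tau_{|\alpha|}\tau_{|\beta|}\qquad\text{for }|\alpha|,|\beta|\le L.
\]
There are $2(2\ell+1)$ indices of order $\ell$, and $\tau_\ell$ decays faster than every geometric sequence. Summing these bounds completes the proof.
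\end{proof}

We can now prove the result announced in the Introduction.

\begin{theorem}\label{T:main}
Suppose $\Omega$ is an ellipsoid containing the origin, $k>0$, and $\eps,\mu\notin\{0,-1\}$ have nonnegative imaginary parts. Then Waterman's system (\ref{waterman}) has a unique solution for all large $L$. For every $t>0$, every $b>0$, and every incident field,
\[
\sum_{\alpha,\beta}|T^L_{\alpha\beta}-T_{\alpha\beta}|=O(t^L)\qquad\text{and}\qquad\sup_{|x|\le b}|U_L-U|=O(t^L),
\]
where $U$ is the true internal field, extended to $\R^3$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:ellipsoid} gives $\rho=\infty$. We may assume $t<1$. Apply Theorem~\ref{T:convergence} with $R>\max(a,b)$ and $R'=R/t$, and use (\ref{Uc}).
\end{proof}

For a perfect conductor, the boundary condition is $\nu\times(E^i+E^s)=0$ and the unknown is the surface current $\nu\times(H^i+H^s)$. Waterman \cite{W71} approximates this current by $\nu\times H_L$, where $(E_L,H_L)$ is a linear combination of the $V_\beta$ with $|\beta|\le L$. The equations and $T^L$ are then defined as before, with $U_L$ replaced by $(0,H_L)$. Recall that $k$ is a \textit{cavity resonance} if some nonzero free field in $\Omega$, smooth up to the boundary, has $\nu\times H=0$ on $\partial\Omega$.

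\begin{theorem}
Suppose $\Omega$ is a perfectly conducting ellipsoid containing the origin and $k>0$ is not a cavity resonance. Then Waterman's system has a unique solution for all large $L$. For every $t>0$, the uniform error in the surface current and $\sum|T^L_{\alpha\beta}-T_{\alpha\beta}|$ are $O(t^L)$.
\end{theorem}

\begin{proof}
Take $\eps=\mu=1$, write $U(c)=(E,H)$, and redefine $Qc=\cB(0,H)$. Only the part $-\Phi(E'\times H)$ of each bracket remains, and Proposition~\ref{P:entries} shows that $Q-\frac12I$ is compact on $\cX_R$ for every $R>a$.

Suppose $Qc=\cB U^i$. As in the proof of Theorem~\ref{T:bijection}, the pair $(0,H)$ has the same tangential components as $U^i+V_+$. Thus $V_+$ is the scattered field and $\nu\times H$ is the current. If $U^i=0$, then $V_+=0$ by (d), so $\nu\times H=0$. Our hypothesis on $k$ then gives $U(c)=0$, and hence $c=0$. Therefore $Q$ is bijective. The proofs of Theorems~\ref{T:convergence} and~\ref{T:main} now apply with $D=\frac12I$ and with $(0,H)$ in place of $U(c)$.
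\end{proof}

Our proof also indicates how to organize a computation on an ellipsoid. The terms with $p<0$ should be omitted before any numerical integration, as is done for centered spheroids following \cite{SAL}. The Degree Lemma shows that this introduces no error, also for triaxial and displaced ellipsoids. The matrix should then be scaled as in the norm of $\cX_R$. By Theorem~\ref{T:convergence}, its condition number in that norm stays bounded as $L\to\infty$. The bound, and the value of $L$ at which our estimates take effect, depend on the particle and on $k$.

Parity gives a further saving. Suppose the ellipsoid is centered, with its axes along the coordinate axes, and let $\tau$ be the reflection in a coordinate plane. The map $(E,H)\mapsto(\tau E\circ\tau,\,-\tau H\circ\tau)$ preserves (\ref{maxwell}) and the bracket. Choose harmonics that are even or odd in each variable. Then the $2L(L+2)$ equations split into eight systems of about $L^2/4$ equations each, which divides the cost of Gaussian elimination by about $64$.

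\section{Examples}\label{S:examples}

Our first example displays the triangular system that underlies the proof.

\begin{example}
Suppose $\Omega$ is a centered ellipsoid with its axes along the coordinate axes, and let $k\to0$. Then the electric and magnetic equations decouple, and only the terms (\ref{BB}) survive. The electric part of $Q$ sends $Y\in\cH_n$ to the sequence $(A_\ell)$ given by
\[
\langle A_\ell,Z\rangle=\langle Y,Z\rangle+\frac{\eps-1}{2\ell+1}\,\Phi(Z^*\nabla Y)\qquad(Z\in\cH_\ell).
\]
By the Degree Lemma, $A_\ell=0$ for $\ell>n$. For $Y=x_1$ we get
\[
A_1=\bigl(1+(\eps-1)m_1\bigr)x_1,\qquad m_1=\frac1{4\pi}\int_{\partial\Omega}\frac{x_1\nu_1}{|x|^3}\,dS.
\]
\end{example}

The number $m_1$ is the depolarization factor of the first axis. Thus in the static limit the method with $L=1$ already gives the classical uniform field inside a dielectric ellipsoid.

Theorem~\ref{T:convergence} needs only $\rho>a$, and so it applies to more than ellipsoids. Our second example belongs to the Chebyshev particles, a common family of test shapes \cite{MTL}.

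\begin{example}
Suppose $r=1+\delta\cos4\vartheta$, where $\vartheta$ is the polar angle and $|\delta|\le1/10$. Then $\rho>a$, and so Waterman's method converges geometrically for all $k,\eps,\mu$ allowed in Theorem~\ref{T:main}.
\end{example}

To verify this, regard $r$ as a polynomial in $z=\cos\vartheta$. On and inside the ellipse with foci $\pm1$ whose semiaxes add up to $3/2$, we have
\[
|r|\ge1-\frac{(3/2)^4+(2/3)^4}{20}>0.7369.
\]
Hence the $m$th Chebyshev coefficient of $\sigma_n$ is at most $4(0.7369)^{-n}(2/3)^m$ in absolute value. The partial sum of degree $n$ has the parity of $n$, so it agrees on $\bS$ with a homogeneous polynomial of degree $n$. Differentiating twice costs only a power of $m$ in the $m$th term. Therefore $\rho\ge1.5\cdot0.7369>1.1\ge a$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we decompose the multipoles into homogeneous parts. The powers of $n$ in the following bounds are what make the operator $K$ compact.

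\begin{lemma}\label{L:expansion}
Suppose $n\ge1$, $Y\in\cH_n$, and $\|Y\|=1$. Let $u$ be $Y$ or $Y^*$, and let $d\in\{n,-n-1\}$ be its degree. Let $\psi=\Psi_\lambda u$, where $\lambda\in\{k^2,\kappa^2\}$. Then
\[
\bN\psi=\sum_{m=0}^\infty(\nabla u_m+X_m),\qquad\bM\psi=\sum_{m=0}^\infty M_m,
\]
with locally uniform convergence on $\R^3\setminus\{0\}$, where $u_0=u$ and $\curl M_0=\nabla u$. The fields $\nabla u_m$, $M_m$, $X_m$ are homogeneous of degrees $d+2m-1$, $d+2m$, $d+2m+1$. Their components are polynomials if $u=Y$, and belong to the spaces $\cG$ of these degrees if $u=Y^*$. With $\omega_m=C^{m+1}/m!$, we have
\begin{gather*}
\|\nabla u_0\|\le n\omega_0,\qquad\|M_0\|\le\omega_0,\qquad\|X_m\|\le\omega_m/n\quad(m\ge0),\\
\|\nabla u_m\|\le\omega_m,\qquad\|M_m\|\le\omega_m/n\quad(m\ge1).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\bM\psi=\nabla\psi\times x$. Since $\Delta\psi=-\lambda\psi$, we also have
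\[
\bN\psi=\nabla(\psi+x\cdot\nabla\psi)+\lambda x\psi.
\]
Let $t_m=(-\lambda/4)^m/\bigl(m!\,(d+\frac32)_m\bigr)$. Then the expansions hold with
\[
u_m=\frac{d+2m+1}{d+1}\,t_m|x|^{2m}u,\qquad X_m=\frac{\lambda t_m}{d+1}|x|^{2m}u\,x,\qquad M_m=\frac{t_m}{d+1}|x|^{2m}\,\nabla u\times x.
\]
The case $\lambda=0$ of the formula for $\bN\psi$ gives $\curl M_0=\nabla u$. The assertions about degrees and components follow from these formulas.

The first factor of $(d+\frac32)_m$ has absolute value at least $n/2$, and each other factor has absolute value at least $1/2$. Thus
\[
|t_m|\le\frac{(|\lambda|/2)^m}{n\,m!}\qquad\text{for }m\ge1.
\]
Moreover, $|d+1|\ge n$ and
\[
\|\nabla u\times x\|^2=n(n+1)\le4n^2,\qquad\|\nabla u\|^2=d^2+n(n+1)\le9n^2.
\]
Hence $\|X_m\|\le|\lambda t_m|/n$, $\|M_m\|\le2|t_m|$, and $\|\nabla u_m\|\le(1+2m)(3n+2m)|t_m|$. These inequalities give the stated bounds.
\end{proof}

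Summing the homogeneous parts gives the norm estimates used in Sections~\ref{S:degree} and~\ref{S:algorithm}. Fix $b>0$. If $u=Y$, then all the degrees are nonnegative, and
\begin{equation}\label{regular}
\|\bM\psi\|_{L^2(\Sigma)}+\|\bN\psi\|_{L^2(\Sigma)}\le Cn\,b^n.
\end{equation}
Here $\Sigma$ may be the ball or the sphere of radius $b$ about the origin, or it may be $\partial\Omega$ when $b\ge a$. If $u=Y^*$, then
\begin{equation}\label{singular}
\|\bM\psi\|_{L^2(|x|=b)}+\|\bN\psi\|_{L^2(|x|=b)}\le Cn\,b^{-n}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AGV} S. Axler, P. Gorkin, and K. Voss, \textit{The Dirichlet problem on quadratic surfaces}, Math. Comp. \textbf{73} (2004), 637--651.

\bibitem{CK} D. Colton and R. Kress, \textit{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{Dallas} A. G. Dallas, \textit{On the convergence and numerical stability of the second Waterman scheme for approximation of the acoustic field scattered by a hard object}, Technical Report 2000-7, Department of Mathematical Sciences, University of Delaware, 2000.

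\bibitem{DM} A. Doicu and M. I. Mishchenko, \textit{An overview of the null-field method. II: Convergence and numerical stability}, Physics Open \textbf{3} (2020), 100019.

\bibitem{FI} V. G. Farafonov and V. B. Il'in, \textit{Single light scattering: computational methods}, in Light Scattering Reviews (A. A. Kokhanovsky, ed.), Springer-Praxis, 2006, 125--177.

\bibitem{Ferrers} N. M. Ferrers, \textit{On the potentials of ellipsoids, ellipsoidal shells, elliptic laminae and elliptic rings of variable densities}, Quart. J. Pure Appl. Math. \textbf{14} (1877), 1--22.

\bibitem{KS} D. Khavinson and H. S. Shapiro, \textit{Dirichlet's problem when the data is an entire function}, Bull. London Math. Soc. \textbf{24} (1992), 456--468.

\bibitem{KH} A. Kirsch and F. Hettlich, \textit{The Mathematical Theory of Time-Harmonic Maxwell's Equations}, Springer, 2015.

\bibitem{KRS} G. Kristensson, A. G. Ramm, and S. Str\"om, \textit{Convergence of the $T$-matrix approach in scattering theory. II}, J. Math. Phys. \textbf{24} (1983), 2619--2631.

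\bibitem{Martin} P. A. Martin, \textit{Multiple Scattering}, Cambridge University Press, 2006.

\bibitem{MTL} M. I. Mishchenko, L. D. Travis, and A. A. Lacis, \textit{Scattering, Absorption, and Emission of Light by Small Particles}, Cambridge University Press, 2002.

\bibitem{SAL} W. R. C. Somerville, B. Augui\'e, and E. C. Le Ru, \textit{Severe loss of precision in calculations of $T$-matrix integrals}, J. Quant. Spectrosc. Radiat. Transfer \textbf{113} (2012), 524--535.

\bibitem{W65} P. C. Waterman, \textit{Matrix formulation of electromagnetic scattering}, Proc. IEEE \textbf{53} (1965), 805--812.

\bibitem{W71} P. C. Waterman, \textit{Symmetry, unitarity, and geometry in electromagnetic scattering}, Phys. Rev. D \textbf{3} (1971), 825--839.

\end{thebibliography}

\end{document}
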